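\documentclass{llncs}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\an}{an}

\begin{document}

\title{A Short Proof for Induced Disjoint Paths\\ in AT-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the {\sc Induced Disjoint Paths} problem, $k$ given pairs of vertices of a graph must be joined by paths that, apart from their end-vertices, are pairwise disjoint and non-adjacent. The problem is NP-complete already for two pairs. Golovach, Paulusma and van Leeuwen proved that on AT-free graphs it has a polynomial-time algorithm, with $k$ part of the input.

\medskip
\noindent
We give a short, self-contained proof of their theorem. We show that in order to keep one path of a solution away from all the others, it is enough to keep it away from the other terminals and from at most four further vertices. This leaves polynomially many candidate paths. Their conflict graph is again AT-free, and it remains to find a largest independent set in it.

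\medskip
\noindent
The same proof works for graphs of bounded asteroidal number, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{s-intro}

We consider the problem of joining prescribed pairs of vertices by paths that stay out of each other's neighbourhoods. An instance of {\sc Induced Disjoint Paths} consists of a graph~$G$ and a set $S=\{(s_1,t_1),\ldots,(s_k,t_k)\}$ of pairs of vertices, no two of which are equal as unordered pairs. The vertices $s_i$ and $t_i$ are the {\it terminals}. We must decide whether $(G,S)$ has a {\it solution}, that is, a sequence of paths $P_1,\ldots,P_k$ in $G$ such that:
\begin{itemize}
\item[1.] each $P_i$ runs from $s_i$ to $t_i$;
\item[2.] any two of the paths have at most one common vertex, and such a vertex is an end-vertex of both;
\item[3.] whenever an inner vertex of $P_i$ has a neighbour $v$ on a path $P_j$ with $j\neq i$, the vertex $v$ is a common end-vertex of $P_i$ and $P_j$;
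\item[4.] each $P_i$ is induced.
\end{itemize}

\noindent
{\bf Remark.}
This is the definition of Golovach, Paulusma and van Leeuwen~\cite{GPV22}. It lets terminals of different pairs be equal or adjacent, which is what their application to induced topological minors requires. We work in this generality throughout.

\medskip
\noindent
Three pairwise non-adjacent vertices form an {\it asteroidal triple} if deleting the closed neighbourhood of any one of them leaves the other two in the same connected component. A graph without such a triple is {\it AT-free}~\cite{LB62}. The main theorem of~\cite{GPV22} states that {\sc Induced Disjoint Paths} is polynomial-time solvable on AT-free graphs when $k$ is part of the input. Its proof is long, and this prompts the following question.

\medskip
\noindent
{\bf Research Question.}
{\it Is there a simple reason why excluding asteroidal triples makes {\sc Induced Disjoint Paths} tractable?}

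\subsection{Known Results}

Fellows~\cite{Fe89} and Bienstock~\cite{Bi91} proved that the problem is NP-complete for $k=2$, and Aboulker et al.~\cite{ABPT25} showed that this remains so on string graphs. For unbounded~$k$, polynomial-time algorithms are known for chordal graphs~\cite{BGHHKP14}, circular-arc graphs~\cite{GPV16} and graphs given with a decomposition of bounded mim-width~\cite{JKT20}.

For AT-free graphs, the only earlier proof that we know of is the original one. In the arXiv version of~\cite{GPV22} it takes twenty lemmas. It preprocesses the instance, applies the dominating pair theorem to an auxiliary graph on the terminals, and determines how the components of that graph interfere. It then runs two nested dynamic programs, in which a table entry involves a set of up to 47 vertices. The authors ask~\cite[Open Problem~3]{GPV22} whether their theorem extends to graphs of bounded {\it asteroidal number}. This parameter, which we define in Section~\ref{s-pre}, is at most~$2$ precisely for the AT-free graphs.

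Our method is closer to another line of work. Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM99} solved {\sc Independent Set} in polynomial time on AT-free graphs, and more generally on graphs of bounded asteroidal number. Cameron and Hell~\cite{CH06} packed disjoint, non-adjacent connected subgraphs in AT-free graphs, among other classes, by solving {\sc Independent Set} on a graph that has these subgraphs as its vertices. Graphs of this kind are now called {\it blob graphs} (see also~\cite{GLPPR21}). Martin, Paulusma, Smith and van Leeuwen~\cite{MPSV23} applied them to {\sc Induced Disjoint Paths}, with pairwise disjoint terminal pairs, on graphs that exclude a fixed linear forest as an induced subgraph. In that setting induced paths have bounded length, so all of them can be listed.

\subsection{Our Main Result}

We give a new proof of the theorem of~\cite{GPV22}, by a reduction to {\sc Independent Set}. There are two obstacles to using blob graphs here.

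First, two terminals in an AT-free graph may be joined by exponentially many induced paths. Our main observation (Lemma~\ref{l-few}) is that $O(n^4)$ of them suffice, where $n$ is the number of vertices: for every set of at most four vertices, we keep one arbitrary path that stays away from this set and from the other terminals. We prove this by taking a minimal set in which each vertex has a private witness. This is a standard device, used for instance by Belmonte and Vatshelle~\cite{BV13} to represent neighbourhoods across a cut.

Second, as terminals may be shared, the blobs can only be the interiors of the paths. Two blobs for the same pair then need not be adjacent, so we have to add edges between them. We show that this creates no asteroidal triple (Lemma~\ref{l-conflict}).

The proof needs no dominating pairs and no analysis of how the terminals are arranged. It does not depend on any external result either: the only one we need is that of Broersma et al.~\cite{BKKM99}, and we include a short proof of it (Lemma~\ref{l-is}). As it takes no extra work, we argue for an arbitrary bound $a$ on the asteroidal number, and so settle the open problem mentioned above. For AT-free graphs, read $a=2$.

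\section{Preliminaries}\label{s-pre}

All graphs are finite, simple and undirected. Let $G=(V,E)$ be a graph. We write $N(v)$ for the set of neighbours of a vertex $v$, and we set $N[v]=N(v)\cup\{v\}$ and $N[X]=\bigcup_{v\in X}N[v]$ for $X\subseteq V$. A subscript indicates the graph where necessary. The subgraph induced by $X$ is $G[X]$, and $G-X=G[V\setminus X]$. The set $X$ is {\it connected} if $G[X]$ is. Two sets $X$ and $Y$ {\it touch} if they intersect or are joined by an edge, that is, if $X\cap N[Y]\neq\emptyset$. A set touches a vertex $z$ if it touches $\{z\}$.

An independent set $A$ is {\it asteroidal} if, for all distinct $x,y,z\in A$, the vertices $x$ and $y$ lie in the same connected component of $G-N[z]$. The {\it asteroidal number} $\an(G)$ is the maximum size of an asteroidal set. Subsets of asteroidal sets are asteroidal, so $G$ is AT-free if and only if $\an(G)\leq 2$.

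\section{Induced Disjoint Paths}\label{s-idp}

Fix an integer $a\geq 1$, and let $(G,S)$ be an instance in which $G=(V,E)$ has $n$ vertices and $\an(G)\leq a$. Let $T$ be the set of all terminals. The algorithm has three phases.

\medskip
\noindent
{\bf Phase 1.} Restate the problem in terms of the inner vertices of the paths.

\medskip
\noindent
{\bf Phase 2.} Select polynomially many candidates for each terminal pair.

\medskip
\noindent
{\bf Phase 3.} Solve {\sc Independent Set} on the conflict graph of the candidates.

\subsection{Phase 1: From Paths to Links}

If $s_i=t_i$ or $s_it_i\in E$, then there is just one induced $(s_i,t_i)$-path, and it has no inner vertices. We call such a pair {\it trivial}; its terminals still belong to $T$. We number the pairs so that the non-trivial ones are those with index $1,\ldots,\ell$. For $i\leq\ell$, let
\[
V_i=\bigl\{v\in V\setminus T \;\big|\; N(v)\cap T\subseteq\{s_i,t_i\}\bigr\}.
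\]
(These are the non-terminal vertices of the graph called $G_i$ in~\cite{GPV22}.)

An {\it $i$-link} is a subset of $V_i$ that is the set of inner vertices of an induced $(s_i,t_i)$-path. Thus an $i$-link is non-empty and induces a path, and the terminals that have a neighbour in it are exactly $s_i$ and $t_i$. In particular, every link belongs to only one pair. A {\it linkage} is a sequence $X_1,\ldots,X_\ell$ of sets, no two of which touch, such that each $X_i$ is an $i$-link.

\begin{lemma}\label{l-link}
The instance $(G,S)$ has a solution if and only if it has a linkage.
\end{lemma}

\begin{proof}
Given a solution, let $X_i$ be the set of inner vertices of $P_i$ for $i\leq\ell$. By condition~2, $X_i$ contains no terminal and no vertex of another $X_j$. By condition~3, it has no neighbour in another $X_j$ or in $T\setminus\{s_i,t_i\}$. Hence $X_1,\ldots,X_\ell$ is a linkage.

Given a linkage, take the corresponding induced paths, together with the induced paths of the trivial pairs. Conditions~1 and~4 hold. The links are disjoint from each other and from $T$, so two paths can only meet in common end-vertices. There is at most one of these, as the pairs are distinct. This gives condition~2. Finally, let an inner vertex $u$ of $P_i$ have a neighbour $v$ on $P_j$, where $j\neq i$. As no two of the links touch, $v$ is an end-vertex of $P_j$. As $u\in V_i$, we then have $v\in\{s_i,t_i\}$. This gives condition~3.\qed
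\end{proof}

The following observation drives both remaining phases.

\begin{lemma}\label{l-comp}
Let $i,j\leq\ell$ be distinct, and let $z\in V_j$. Then all $i$-links that do not touch $z$ lie in one and the same connected component of $G-N[z]$.
\end{lemma}

\begin{proof}
The pairs are distinct and $s_i\neq t_i$, so there is a terminal $u\in\{s_i,t_i\}\setminus\{s_j,t_j\}$. As $z\in V_j$, we have $u\notin N[z]$. Every $i$-link is connected and contains a neighbour of $u$. Hence, if it does not touch $z$, it lies in the component of $G-N[z]$ that contains $u$.\qed
\end{proof}

\subsection{Phase 2: Selecting Candidates}

\noindent
{\bf Step 1.} For every $i\leq\ell$ and every $R\subseteq V$ with $|R|\leq 2a$, select an arbitrary $i$-link that does not touch $R$, if there is one. Call the selected links {\it candidates}.

\medskip
\noindent
For each choice of $i$ and $R$, it suffices to look for a shortest $(s_i,t_i)$-path in the graph $G[(V_i\setminus N[R])\cup\{s_i,t_i\}]$. So Step~1 takes polynomial time and yields $O(kn^{2a})$ candidates.

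\begin{lemma}\label{l-few}
If $(G,S)$ has a linkage, then it has one that consists of candidates.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_\ell$ be a linkage, and let $i\leq\ell$. We show that some candidate $i$-link does not touch $W=\bigcup_{j\neq i}X_j$. Putting it in place of $X_i$ gives another linkage, and the lemma follows by doing this for $i=1,\ldots,\ell$ in turn.

Let $R$ be an inclusion-minimal subset of $W$ such that
\begin{equation}\label{e-R}
\mbox{every $i$-link that touches $W$ also touches $R$.}
\end{equation}
Such a set exists, because $W$ itself satisfies~\eqref{e-R}. By minimality, for each $x\in R$ there is an $i$-link $Y_x$ that touches $x$ and no other vertex of $R$.

We claim that every independent subset of $R$ is asteroidal. Let $x,y,z\in R$ be distinct and pairwise non-adjacent. Then $z\in V_j$ for some $j\neq i$, and neither $Y_x$ nor $Y_y$ touches $z$. By Lemma~\ref{l-comp}, one component of $G-N[z]$ contains both $Y_x$ and $Y_y$. These links touch $x$ and $y$, respectively, and $x,y\notin N[z]$. So this component also contains $x$ and $y$, which proves the claim.

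The graph $G[W]$ is a disjoint union of paths, and hence bipartite. Therefore $R$ is the union of two independent sets, and the claim gives $|R|\leq 2a$. The $i$-link $X_i$ does not touch $R$, so Step~1 selected some $i$-link that does not touch $R$. By~\eqref{e-R}, this candidate does not touch $W$.\qed
\end{proof}

\subsection{Phase 3: Finding an Independent Set}

The {\it conflict graph} $H$ has the candidates as its vertices. Two distinct candidates are adjacent in $H$ if they touch or belong to the same pair. An independent set of $H$ has at most one candidate for each pair. Hence the independent sets of size $\ell$ are exactly the linkages that consist of candidates.

\medskip
\noindent
{\bf Step 2.} Construct $H$. Return {\tt yes} if $H$ has an independent set of size $\ell$, and {\tt no} otherwise.

\medskip
\noindent
The next two lemmas show that this step takes polynomial time.

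\begin{lemma}\label{l-conflict}
The conflict graph satisfies $\an(H)\leq\an(G)$.
\end{lemma}

\begin{proof}
Take an asteroidal set of $H$, and pick one vertex of $G$ from each of its links. No two of these links touch, so the picked vertices are distinct and pairwise non-adjacent. We show that they form an asteroidal set of $G$.

Let $x,y,z$ be three of them, picked from the links $X,Y,Z$, respectively. Then $H-N_H[Z]$ contains a path from $X$ to $Y$. No link on this path touches $z$, so each of them lies within a single component of $G-N_G[z]$. Any two consecutive links lie in the same component. This is clear if they touch. Otherwise both are $i$-links for the same $i$. They are not adjacent to $Z$ in $H$, so $Z$ is a $j$-link with $j\neq i$, and Lemma~\ref{l-comp} applies. Hence $x$ and $y$ lie in the same component of $G-N_G[z]$.\qed
\end{proof}

The last lemma, and the idea of decomposing along closed neighbourhoods on which it rests, are due to Broersma et al. We prove it for completeness.

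\begin{lemma}[\cite{BKKM99}]\label{l-is}
The maximum size of an independent set in an $h$-vertex graph $F$ with $\an(F)\leq a$ can be computed in time $h^{a+O(1)}$.
\end{lemma}

\begin{proof}
All neighbourhoods in this proof are taken in $F$. Call a set $C$ a {\it piece} if it is the vertex set of a component of $F-N[I]$ for some, possibly empty, independent set $I$. Given a piece $C$, choose such a set $I$ inclusion-minimal. For each $x\in I$, the set $C$ is connected in $F-N[I\setminus\{x\}]$ but does not form a component of it. So some vertex $x'\notin C\cup N[I\setminus\{x\}]$ has a neighbour in $C$. As $C$ does form a component of $F-N[I]$, we have $x'\in N[x]$. For distinct $x,y,z\in I$, the set $C\cup\{x,x',y,y'\}$ is therefore connected and disjoint from $N[z]$. Hence $I$ is asteroidal, and $|I|\leq a$. It follows that there are $O(h^{a+1})$ pieces, and we can list them by trying all independent sets of size at most $a$.

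Let $\alpha(C)$ be the maximum size of an independent subset of a piece $C$. Then
\[
\alpha(C)=1+\max_{v\in C}\ \sum_{D}\alpha(D),
\]
where $D$ ranges over the vertex sets of the components of $F[C\setminus N[v]]$. Each $D$ is a smaller piece: if $C$ arises from $I$, then $D$ arises from the independent set $I\cup\{v\}$. So we can compute $\alpha$ for all pieces in order of increasing size. The components of $F$ are pieces (take $I=\emptyset$), and we return the sum of their values.\qed
\end{proof}

We can now state our result. The case $a=2$ is the main theorem of~\cite{GPV22}.

\begin{theorem}\label{t-main}
For every fixed $a\geq 1$, {\sc Induced Disjoint Paths}, with $k$ part of the input, has a polynomial-time algorithm on graphs of asteroidal number at most~$a$. In particular, it has one on AT-free graphs.
\end{theorem}

\begin{proof}
We perform Steps~1 and~2. By Lemmas~\ref{l-link} and~\ref{l-few}, the instance has a solution if and only if it has a linkage that consists of candidates, that is, if and only if $H$ has an independent set of size $\ell$. So the answer is correct. The graph $H$ has $O(kn^{2a})$ vertices and is constructed in polynomial time. By Lemma~\ref{l-conflict} we have $\an(H)\leq a$, so by Lemma~\ref{l-is} the test in Step~2 takes polynomial time as well.\qed
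\end{proof}

\section{Concluding Remarks}\label{s-con}

We have reduced {\sc Induced Disjoint Paths} to {\sc Independent Set} without increasing the asteroidal number. The paths themselves can be recovered by recording the maximising vertices in the proof of Lemma~\ref{l-is}. We aimed for a short proof rather than a fast algorithm, and we close with two questions on the running time.

\subsection{Open Problem 1}

On AT-free graphs, the algorithm of Broersma et al.~\cite{BKKM99} finds a maximum independent set in time $O(h^4)$, where $h$ is the number of vertices. Using it in Step~2, we solve {\sc Induced Disjoint Paths} on AT-free graphs in time $O(k^4n^{16})$. Faster algorithms were already asked for in~\cite{GPV22}. Is there one whose running time is a polynomial of small degree?

\subsection{Open Problem 2}

As $k\leq n^2$, our algorithm runs in time $n^{O(a^2)}$. The exponent must depend on $a$ unless $\mathrm{FPT}=\mathrm{W}[1]$. To see this, take a graph whose vertex set is partitioned into cliques $K_1,\ldots,K_k$. Deciding whether it has an independent set of size $k$ is W[1]-hard with parameter~$k$, as this is {\sc Multicoloured Clique}~\cite{FHRV09} in the complement. For each $i$, add two terminals $s_i$ and $t_i$, both with neighbourhood $K_i$. The $i$-links are the single vertices of $K_i$, so the linkages correspond to the independent sets of size $k$ in the original graph. The new graph is covered by $2k$ cliques, so its asteroidal number is at most $2k$. Can the running time be improved to $n^{O(a)}$?

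\begin{thebibliography}{99}

\bibitem{ABPT25}
P.~Aboulker, \'E.~Bonnet, T.~Picavet and N.~Trotignon.
Induced disjoint paths without an induced minor.
arXiv:2502.05289, 2025.

\bibitem{BGHHKP14}
R.~Belmonte, P.A.~Golovach, P.~Heggernes, P.~van~'t~Hof, M.~Kami\'nski and D.~Paulusma.
Detecting fixed patterns in chordal graphs in polynomial time.
{\it Algorithmica} 69 (2014) 501--521.

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
{\it Theoretical Computer Science} 511 (2013) 54--65.

\bibitem{Bi91}
D.~Bienstock.
On the complexity of testing for odd holes and induced odd paths.
{\it Discrete Mathematics} 90 (1991) 85--92. Corrigendum: 102 (1992) 109.

\bibitem{BKKM99}
H.~Broersma, T.~Kloks, D.~Kratsch and H.~M\"uller.
Independent sets in asteroidal triple-free graphs.
{\it SIAM Journal on Discrete Mathematics} 12 (1999) 276--287.

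\bibitem{CH06}
K.~Cameron and P.~Hell.
Independent packings in structured graphs.
{\it Mathematical Programming} 105 (2006) 201--213.

\bibitem{Fe89}
M.R.~Fellows.
The Robertson--Seymour theorems: a survey of applications.
{\it Contemporary Mathematics} 89 (1989) 1--18.

\bibitem{FHRV09}
M.R.~Fellows, D.~Hermelin, F.~Rosamond and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
{\it Theoretical Computer Science} 410 (2009) 53--61.

\bibitem{GLPPR21}
P.~Gartland, D.~Lokshtanov, Ma.~Pilipczuk, Mi.~Pilipczuk and P.~Rz\c{a}\.{z}ewski.
Finding large induced sparse subgraphs in $C_{>t}$-free graphs in quasipolynomial time.
{\it Proc. STOC 2021}, 330--341.

\bibitem{GPV16}
P.A.~Golovach, D.~Paulusma and E.J.~van Leeuwen.
Induced disjoint paths in circular-arc graphs in linear time.
{\it Theoretical Computer Science} 640 (2016) 70--83.

\bibitem{GPV22}
P.A.~Golovach, D.~Paulusma and E.J.~van Leeuwen.
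Induced disjoint paths in AT-free graphs.
{\it Journal of Computer and System Sciences} 124 (2022) 170--191. arXiv:2012.09814.

\bibitem{JKT20}
L.~Jaffke, O.~Kwon and J.A.~Telle.
Mim-width I. Induced path problems.
{\it Discrete Applied Mathematics} 278 (2020) 153--168.

\bibitem{LB62}
C.G.~Lekkerkerker and J.Ch.~Boland.
Representation of a finite graph by a set of intervals on the real line.
{\it Fundamenta Mathematicae} 51 (1962) 45--64.

\bibitem{MPSV23}
B.~Martin, D.~Paulusma, S.~Smith and E.J.~van Leeuwen.
Induced disjoint paths and connected subgraphs for $H$-free graphs.
{\it Algorithmica} 85 (2023) 2580--2604.

\end{thebibliography}

\end{document}
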